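\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tB}{\tilde B_\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\weakc}{\stackrel{\mathrm{d}}{\longrightarrow}}
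\newcommand{\probc}{\stackrel{\mathrm{P}}{\longrightarrow}}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\spls}{spls}
\DeclareMathOperator{\crit}{Crit}
\DeclareMathOperator{\pois}{Pois}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Critical percolation on $L^3$ graphons: a direct proof]{Scaling limits by exploration: A direct proof of universality for critical percolation on $L^3$ graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baslingker, Bhamidi, Broutin, Sen and Wang showed that critical percolation on weighted graphs converging to an $L^3$ graphon has the same metric scaling limit as the Erd\H{o}s--R\'enyi random graph. They deduced this from a universality theorem for multiplicative graphs whose vertices are replaced by small metric spaces. We give a short proof of both theorems. The critical graph is explored by a last-in-first-out queue whose service times are the coordinates of the Perron eigenvector. The proof needs no asymptotics in the barely subcritical regime, and it quotes no scaling limit for a random tree or graph.

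Both theorems are obtained under weaker assumptions. For graphons, two of the three original conditions are replaced by irreducibility of the limit. This also proves a conjecture of the same authors about the kernel $s\vee t$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Inside the critical window, the largest components of the Erd\H{o}s--R\'enyi random graph have order $n^{2/3}$ vertices and diameter of order $n^{1/3}$. Aldous \cite{aldous} found the limit of their sizes and surpluses. Addario-Berry, Broutin and Goldschmidt \cite{abg} found their limit $(\crit_i(\lambda);\,i\geq1)$ as metric spaces. The same limit was obtained for inhomogeneous random graphs of rank one by Bhamidi, Sen and Wang \cite{bsw} and by Broutin, Duquesne and Wang \cite{bdw1,bdw2}.

For general kernels the phase transition was located in \cite{bjr,bbcr}. The metric scaling limit is due to Baslingker, Bhamidi, Broutin, Sen and Wang \cite[Theorem~4.5]{source}, whose proof has three layers:
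\begin{enumerate}[\upshape (a)]
\item the scaling limit of connected rank-one graphs, quoted from \cite{bsw}, where it is derived from tilted $\mathbf p$-trees;
\item a universality theorem \cite[Theorem~3.4]{source}, going back to \cite{bbsw}, in which the vertices of a rank-one graph are replaced by metric spaces called blobs;
\item a study of a barely subcritical graph whose components serve as the blobs. This requires five moments of a multitype branching process, asymptotics for two susceptibilities and for the mean distance, tail bounds for sizes and diameters, and several couplings.
\end{enumerate}
We know of no other proof in this generality. Passage through the subcritical regime is also the method used for the hypercube \cite{bbn} and the torus \cite{bn}. Exploration processes beyond rank one have been developed for bipartite and block models \cite{wang,ckl,clancy}. Hu and Sun \cite{husun} use enumeration to obtain local limits for sizes and surpluses when the kernel is of finite type or regular on a compact type space.

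\subsection{Main contributions of this paper}
We replace the three layers by one exploration of the critical graph. The result, Theorem~\ref{thm:matrix}, concerns a symmetric matrix $P$ of edge intensities with Perron vector $x$. We explore depth first and spend time $x_i$ at vertex $i$. This choice has three consequences.
\begin{enumerate}[\upshape (i)]
\item The intensity with which vertex $j$ has been sought by time $t$ is a multiple of $x_jt$, up to an error that solves a linear equation. The spectral gap and H\"older's inequality bound this error, so the load of the queue converges as it does in rank one.
\item The load is a sum over the ancestors of the current vertex. In first moment calculations these ancestors form a stationary reversible Markov chain. A law of large numbers then shows that, after scaling, the height is twice the load.
\item The remaining edges form a Poisson process under the graph of the load. By (i), its intensity is asymptotically uniform.
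\end{enumerate}
The graphon theorem follows from first order perturbation of an eigenvalue (Theorem~\ref{thm:graphon}). The universality theorem follows from a union bound over paths (Theorem~\ref{thm:blob}). Neither deduction uses the other.

Several ingredients are borrowed. The queue comes from Le Gall and Le Jan \cite{lglj}. In rank one, our encoding, including its Poisson surplus edges, is that of \cite{bdw1,bdw2}, which is the closest earlier work in method. The martingale analysis of the load follows Aldous \cite{aldous}. Comparing height and load along ancestral lines is an idea of Marckert and Mokkadem \cite{mm}. The ancestral Markov chain is the usual spine of a multitype branching process \cite{klpp}; see \cite{miermont,raphelis} for limits of multitype trees. An eigenvector also guides the exploration in \cite{cmw}. Excluding late components by subcriticality of the unexplored graph is a familiar step, used for example in \cite{dhls}. What we add is the use of Perron service times for a general kernel, and the estimates of Lemmas~\ref{lem:clock} and~\ref{lem:marks}.

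\medskip
\noindent\textit{\textbf{Organization of the paper:}}
Section~\ref{sec:prelim} describes the limit and lists the standard tools we use. Sections~\ref{sec:res} and~\ref{sec:res-graphon} state the results, and Sections~\ref{sec:proofs} and~\ref{sec:proofs-graphon} prove them. Section~\ref{sec:disc} comments on the assumptions.

\subsection{Models}\label{sec:models}
Let $P$ be a symmetric $n\times n$ matrix with nonnegative entries. In the graph $\cG(P)$ on $[n]=\{1,\dots,n\}$, distinct vertices $i,j$ are joined with probability $1-e^{-P_{ij}}$, independently over pairs. The multiplicative graph is $\cG(x,q):=\cG(qxx^t)$.

Given symmetric weights $\beta_{ij}=\beta^{(n)}_{ij}\geq0$ with $\beta_{ii}=0$, let $G_n$ be the graph on $[n]$ with independent edges of probabilities $1\wedge(\beta_{ij}/n)$, or the one with probabilities $1-e^{-\beta_{ij}/n}$. We treat both. Let $W_n$ be the function on $[0,1]^2$ equal to $\beta_{ij}$ on $(\frac{i-1}n,\frac in)\times(\frac{j-1}n,\frac jn)$. An $L^3$ graphon is a symmetric nonnegative $W\in L^3([0,1]^2)$. The integral operator on $L^2[0,1]$ with kernel $W$ is denoted by $T_W$.

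\section{Preliminaries}\label{sec:prelim}

\subsection{GHP convergence}
Let $(X_k,d_k,\mu_k)$, $k=1,2$, be compact metric spaces with finite Borel measures. As in \cite{abgm,source}, their Gromov--Hausdorff--Prokhorov distance is
\[
d_{\mathrm{GHP}}(X_1,X_2)=\inf_{\cR,\nu}\max\big\{\tfrac12\operatorname{dis}(\cR),\ \|\nu_1-\mu_1\|_{\mathrm{TV}}+\|\nu_2-\mu_2\|_{\mathrm{TV}},\ \nu(\cR^c)\big\}.
\]
Here $\cR$ is a correspondence with distortion $\operatorname{dis}(\cR)$, and $\nu$ is a measure on $X_1\times X_2$ with marginals $\nu_1,\nu_2$. If surjections $f_k$ from a common measure space onto $X_k$ carry its measure to $\mu_k$, then
\begin{equation}\label{eq:ghp}
d_{\mathrm{GHP}}(X_1,X_2)\leq\tfrac12\sup_{s,t}\big|d_1(f_1(s),f_1(t))-d_2(f_2(s),f_2(t))\big|.
\end{equation}
Weak convergence of measures on a fixed compact space implies GHP convergence. We write $\scl(a,b)X=(X,ad,b\mu)$. Sequences of spaces carry the product topology.

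\subsection{Notation}
Limits are taken as $n\to\infty$, and inequalities are asserted for large $n$. We write whp for ``with probability tending to one'', and use $O_P$ and $o_P$ as usual. The operator norm on $\ell^2$ or $L^2$ is $\|\cdot\|$. On $\bR^n$, the norms $\|\cdot\|_p$ and the inner product refer to counting measure, so that
\begin{equation}\label{eq:norms}
\|f\|_{3/2}\leq n^{1/6}\|f\|_2\qquad\text{and}\qquad\|f\|_2\leq n^{1/6}\|f\|_3 .
\end{equation}
The surplus of a connected graph is $\spls(\cC)=|E(\cC)|-|V(\cC)|+1$. For $x\in[0,\infty)^n$, put $\sigma_k=\sum_ix_i^k$ and $x_{\max}=\max_ix_i$. The following is Aldous's condition \cite{aldous} on $x=x^{(n)}$ and $q=q^{(n)}>0$.

\begin{ass}\label{ass:aldous}
For some $\lambda\in\bR$, we have $\sigma_3/\sigma_2^3\to1$, $q-1/\sigma_2\to\lambda$ and $x_{\max}/\sigma_2\to0$.
\end{ass}

Since $\sigma_3\leq x_{\max}\sigma_2$, this forces $\sigma_2=O(x_{\max}/\sigma_2)=o(1)$.

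\subsection{The Erd\H{o}s--R\'enyi scaling limit}\label{sec:limit}
For a function $f$ and $s\leq t$, set
\[
d_f(s,t)=d_f(t,s)=f(s)+f(t)-2\inf_{[s,t]}f,\qquad r_f(t,y)=\inf\{t'\geq t:f(t')\leq y\}.
\]
Let $B$ be a standard Brownian motion, $B_\lambda(t)=B(t)+\lambda t-t^2/2$, and $\tB(t)=B_\lambda(t)-\inf_{[0,t]}B_\lambda$. The excursion intervals of $\tB$ can be listed by their lengths $\gamma_1>\gamma_2>\dots>0$ \cite{aldous}. Almost surely they are exactly the interiors of the maximal nondegenerate intervals on which the running minimum of $B_\lambda$ is constant. Indeed, the local minima of $B$ take distinct values, and by Girsanov's theorem so do those of $B_\lambda$.

Given $B$, let $\cP$ be a rate one Poisson process on $\{(t,y):0<y<\tB(t)\}$. Equip the closure of the $i$-th longest excursion interval with the pseudometric $d_{2\tB}$. Glue $t$ to $r_{\tB}(t,y)$ for each point $(t,y)\in\cP$ above this interval. The quotient metric space, with the image of Lebesgue measure, is $\crit_i(\lambda)$. The number of points used is $\pois_i(\lambda)$.

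Given their lengths, the excursions of $\tB$ are independent Brownian excursions tilted by the exponential of their area \cite[Section~5]{abg}. Hence this definition agrees with that of \cite{source}.

\subsection{Standard tools}\label{sec:tools}
Let $N_1,\dots,N_n$ be counting processes with no common jumps and with continuous compensators $A_j$. Assume that each $A_j$ tends to infinity or vanishes identically.
\begin{enumerate}[\upshape (T1)]
\item We can write $N_j(t)=\cN_j(A_j(t))$ with independent rate one Poisson processes $\cN_j$ (Meyer's theorem; see \cite{brownnair}).
\item If $\max_j|f_j|\leq1$, then $\exp(\ip f{N-A}-\sum_jf_j^2A_j)$ is a supermartingale. This follows from the usual exponential martingale and the bound $e^u-1-u\leq u^2$ for $|u|\leq1$.
\item Consider square integrable martingales started at zero, with jumps bounded by constants tending to zero. If their predictable quadratic variations are continuous and converge in probability to $t$ at each time $t$, then the martingales converge in law to $B$ \cite[Theorem~7.1.4]{ek}.
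\item Decreasing events of independent Bernoulli variables are positively correlated \cite{harris}.
\item If $S$ is a sum of independent $[0,\Delta]$-valued variables and $\E S\leq K$, then Bernstein's inequality gives $\pr(|S-\E S|>\delta)\leq2\exp(-\delta^2/(2\Delta(K+\delta)))$.
\end{enumerate}

\section{Results: Universality}\label{sec:res}

\subsection{Matrices with a spectral gap}
Consider matrices $P=P^{(n)}$ as in Section~\ref{sec:models}, and vertex masses $m=m^{(n)}\in[0,\infty)^n$.

\begin{ass}\label{ass:matrix}
There is a pair $(x,q)$ satisfying Condition~\ref{ass:aldous} such that $\ip mx/\sigma_2\to1$ and $\|m\|_2^2=O(\sigma_2)$. The matrix $R:=P-qxx^t$ satisfies $Rx=0$, and one of the following holds.
\begin{enumerate}[\upshape (I)]
\item $R=0$ and $x_{\max}\log n=o(\sigma_2)$.
\item $n=O(\sigma_2^{-3})$, $\sum_{i,j}P_{ij}^3=O(1/n)$, and all eigenvalues of $R$ are at most $\theta$, for a constant $\theta\in[0,1)$.
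\end{enumerate}
\end{ass}

\begin{thm}\label{thm:matrix}
Equip the components of $\cG(P)$ with the graph distance and the measure $m$, and list them as $\cC_1,\cC_2,\dots$ in decreasing order of mass. Under Condition~\ref{ass:matrix},
\[
\big((\scl(\sigma_2,1)\cC_i,\ \spls(\cC_i));\,i\geq1\big)\weakc\big((\crit_i(\lambda),\ \pois_i(\lambda));\,i\geq1\big).
\]
\end{thm}

\subsection{Replacing vertices by blobs}
Let $(M_i,d_i,\mu_i)$, $i\in[n]$, be compact metric spaces with probability measures. Sample points $X_{i,j}$ with law $\mu_i$, for $i,j\in[n]$, independently of each other and of $\cG(x,q)$. For each edge $\{i,j\}$ of $\cG(x,q)$, join $X_{i,j}$ to $X_{j,i}$ by a link of length one. Give $\bigsqcup_iM_i$ the resulting shortest route distance $\bar d$ and the measure $\sum_ix_i\mu_i$. Let $\bar\cC_i$ be the space lying over the component of $\cG(x,q)$ with the $i$-th largest $x$-mass. Put
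\[
\tau=\sum_ix_i^2\iint d_i\,d\mu_i\,d\mu_i,\qquad\kappa=\frac{\sigma_2^2}{\sigma_2+\tau},\qquad\diam_{\max}=\max_i\diam(M_i).
\]

\begin{ass}\label{ass:blob}
We have $(x_{\max}/\sigma_2+\kappa\diam_{\max})\log n\to0$.
\end{ass}

\begin{thm}\label{thm:blob}
Under Conditions~\ref{ass:aldous} and~\ref{ass:blob}, $(\scl(\kappa,1)\bar\cC_i;\,i\geq1)\weakc(\crit_i(\lambda);\,i\geq1)$.
\end{thm}

\begin{rem}
This contains \cite[Theorem~3.4]{source}. Besides Condition~\ref{ass:aldous}, the hypotheses there include $x_{\max}/\sigma_2+\kappa\diam_{\max}=o(\sigma_2^{1/2+\eta_0})$ and $\sigma_2^{r_0}=o(\min_ix_i)$ for some $\eta_0,r_0>0$. Since $n\min_ix_i^2\leq\sigma_2$, the second relation gives $\log n=O(\log(1/\sigma_2))$. The first then gives Condition~\ref{ass:blob}.
\end{rem}

\section{Results for graphons}\label{sec:res-graphon}

The first assumption is \cite[Condition~4.1]{source}.

\begin{ass}\label{ass:graphon}
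We have $\sup_n\iint W_n^3<\infty$. For some $L^3$ graphon $W$ with $\|T_W\|=1$ and some symmetric $H\in L^2([0,1]^2)$,
\[
\big\|n^{1/3}(T_{W_n}-T_W)-T_H\big\|\to0 .
\]
\end{ass}

\begin{ass}\label{ass:irred}
The graphon $W$ is irreducible: $\iint_{A\times A^c}W>0$ whenever $A\subseteq[0,1]$ has Lebesgue measure $|A|\in(0,1)$.
\end{ass}

\begin{lem}\label{lem:perron}
Assume Condition~\ref{ass:graphon}.
\begin{enumerate}[\upshape (a)]
\item If the measure of $\{W_n\leq n^{-\delta_0}\}$ tends to zero for some $\delta_0<1/3$, then Condition~\ref{ass:irred} holds.
\item Under Condition~\ref{ass:irred}, $1$ is a simple eigenvalue of $T_W$. It has an a.e.\ positive eigenfunction $\psi\in L^3[0,1]$ with $\int\psi^2=1$.
\end{enumerate}
\end{lem}

Define
\[
\alpha=\frac1{(\int\psi)^2},\qquad\chi=\frac{\int\psi^3}{(\int\psi)^3},\qquad\zeta=\frac{\int\psi\,T_H\psi}{(\int\psi)^2}.
\]

\begin{thm}\label{thm:graphon}
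Let $\cC_i(G_n)$ be the component of $G_n$ with the $i$-th largest number of vertices, equipped with the graph distance and counting measure. Under Conditions~\ref{ass:graphon} and~\ref{ass:irred}, with $\lambda=\zeta\chi^{-2/3}$,
\[
\Big(\Big(\scl\Big(\frac{\chi^{2/3}}{\alpha n^{1/3}},\frac{\chi^{1/3}}{n^{2/3}}\Big)\cC_i(G_n),\ \spls(\cC_i(G_n))\Big);\,i\geq1\Big)\weakc\big((\crit_i(\lambda),\pois_i(\lambda));\,i\geq1\big).
\]
\end{thm}

\begin{rem}
This contains \cite[Theorems~4.5 and~4.6]{source}. Condition~4.3 of that paper provides $\delta_0<1/3$ and a set of $o(n)$ vertices outside which only $o(n^{1+\delta_0})$ weights are at most $n^{-\delta_0}$. Thus Lemma~\ref{lem:perron}(a) applies. The rest of that condition, and Condition~4.2 of that paper, are not needed.
\end{rem}

The next statement includes \cite[Conjecture~4.7]{source}, which concerns sizes and surpluses.

\begin{cor}\label{cor:conj}
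Let $W(s,t)=(s\vee t)/z_0$, with $z_0>0$ chosen so that $\|T_W\|=1$. Fix $\lambda_0\in\bR$ and take $\beta_{ij}=(1+\lambda_0n^{-1/3})W(i/n,j/n)$ for $i\neq j$. Then the conclusion of Theorem~\ref{thm:graphon} holds with $\zeta=\lambda_0(\int\psi)^{-2}$.
\end{cor}

\section{Proofs: Universality}\label{sec:proofs}

Sections~\ref{sec:queue}--\ref{sec:finish} prove Theorem~\ref{thm:matrix}, and Condition~\ref{ass:matrix} is in force there. Write $\eps=\sigma_2$ and $\rho=q\eps$, and set $\theta=0$ in case (I). Then
\[
Px=\rho x,\qquad\rho=1+\lambda\eps+o(\eps),\qquad\|x\|_2^2=\eps,\qquad\|x\|_3\sim\eps,\qquad x_{\max}=o(\eps).
\]
In particular, $\rho^k=O(1)$ for $k=O(1/\eps)$. The other eigenvalues of $P$ are at most $\theta$. Since $P$ is nonnegative, they lie in $[-\rho,\theta]$ and $\|P\|=\rho$. In case (II), \eqref{eq:norms} applied to $x$ shows that $\eps\asymp n^{-1/3}$.

We measure the departure from rank one by the vectors $w$ and $b$, where
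\[
w_i=\Big(\sum_j|R_{ij}|^3\Big)^{1/3},\qquad b_i=n^{1/4}w_i .
\]
They vanish in case (I). In case (II), $\sum_{i,j}(qx_ix_j)^3=q^3\sigma_3^2=O(1/n)$. So in both cases
\begin{equation}\label{eq:b}
\|w\|_3=O(n^{-1/3}),\qquad\|b\|_3\to0,\qquad\sqrt\eps\,\|b\|_2\to0 .
\end{equation}

\subsection{The queue}\label{sec:queue}
For $i,j\in[n]$, take independent Poisson processes $\Pi_{ij}$ of rate $P_{ij}$ on $[0,1]$, and $\Pi_{0j}$ of rate $qx_j$ on $[0,\infty)$. A server works at unit speed on the top vertex of a stack, which is initially empty. Vertex $i$ leaves once it has been served for time $x_i$. Let $L_i(t)\in[0,1]$ be the fraction of its service completed by time $t$. Let $I(t)$ be the time up to $t$ during which the stack is empty.

Vertex $j$ is \emph{called} whenever some $L_i$ reaches a point of $\Pi_{ij}$, or $I$ reaches a point of $\Pi_{0j}$. At its first call, $j$ \emph{enters} at the top of the stack. It becomes a child of $i$ in the first case and a root in the second. Later calls are ignored. Every vertex with $x_j>0$ eventually enters. A vertex with $x_j=0$ is never called, because $(Px)_j=0$; for it we set $L_j=0$.

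We obtain a forest with one tree for each busy period of the server. Let $v(t)$ be the vertex in service, taken right-continuous, and let $h(v)$ be the height of $v$. The stack consists of $v(t)$ and its ancestors. Let $D_i(t)$ be the indicator that $i$ has entered by time $t$, and put
\[
U=D-L,\qquad Y(t)=\frac{\ip x{D(t)}-t}\eps,\qquad Z(t)=\frac{\ip x{U(t)}}\eps,\qquad\cH(t)=\eps h(v(t)),
\]
with $\cH=0$ when the stack is empty. We call $Z$ the \emph{load}. Since $\ip x{L(t)}+I(t)=t$, we have $Z=Y+I/\eps$. As $I$ grows only when $Z=0$,
\begin{equation}\label{eq:reflect}
I(t)=-\eps\inf_{[0,t]}Y,\qquad Z(t)=Y(t)-\inf_{[0,t]}Y .
\end{equation}
Within a busy period, $v(\cdot)$ follows the contour of a tree. The tree distance between $v(s)$ and $v(t)$ is therefore $d_\cH(s,t)/\eps$.

The \emph{line} of a vertex $v$ of height $k$ is the sequence $(v_0,u_0,v_1,\dots,u_{k-1},v_k)$. Here $v_0,\dots,v_k=v$ is the path from the root, and $u_l$ is the value of $U_{v_l}$ when $v_{l+1}$ enters. Put $z(v)=\eps^{-1}\sum_{l<k}u_lx_{v_l}$. While $v$ is served,
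\begin{equation}\label{eq:zZ}
z(v)\leq Z(t)\leq z(v)+x_{\max}/\eps .
\end{equation}
At such a time, for $l<k$, we call $(z(v_l),z(v_{l+1}))$ the \emph{slot} of $v_l$. If $y$ lies in the slot of $i$ at time $t$, then $i=v(r_Z(t,y))$.

Define a measure $\Lambda_n$ on $\{(t,y):0<y<z(v(t))\}$ by
\[
\Lambda_n(dt\,dy)=\frac{\eps P_{ij}}{x_ix_j}\,dt\,dy,\qquad\text{where }j=v(t)\text{ and }i=v(r_Z(t,y)).
\]
Given $v(\cdot)$, let $\cP_n$ be a Poisson process with intensity $\Lambda_n$. For each of its points, add the corresponding edge $\{i,j\}$ to the forest, ignoring repetitions. Sample the edges within $\{j:x_j=0\}$ independently, as in $\cG(P)$. Let $V_T=\{j:D_j(T)=0\}$, and let $P_T$ be the restriction of $P$ to $V_T\times V_T$.

\begin{lem}\label{lem:law}
The graph so obtained has the law of $\cG(P)$. For fixed $T$, given $V_T$, its restriction to $V_T$ has the law of $\cG(P_T)$.
\end{lem}

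\begin{proof}
Let $i_1,i_2,\dots$ be the vertices in order of entry. The vertex $i_k$ and its entry time are functions of $\Pi_{0\cdot},\Pi_{i_1\cdot},\dots,\Pi_{i_{k-1}\cdot}$. Given these, the other processes retain their original joint law. At step $k$, reveal $\Pi_{i_k\cdot}$, and join $i_k$ to each $j\notin\{i_1,\dots,i_k\}$ with $\Pi_{i_kj}\neq\emptyset$. Every pair that meets the support of $x$ is decided once, with the correct conditional probability. When $V_T$ becomes known, no pair inside it has been decided. So this second construction has both stated properties.

It remains to compare the two constructions given $v(\cdot)$. Let $t_j$ be the entry time of $j$. The trajectory $v(\cdot)$ prescribes each $\Pi_{ij}$ on $[0,L_i(t_j)]$, and there is a point there exactly when $i$ is the parent of $j$. The points beyond these intervals are ignored calls, so they remain independent Poisson processes. If $i$ enters before $j$, the number of such points of $\Pi_{ij}$ has mean $P_{ij}U_i(t_j)$, which is zero unless $i$ is an ancestor of $j$. The region assigned to $(i,j)$ in the definition of $\Lambda_n$ has area $x_j\cdot x_iU_i(t_j)/\eps$. Its mass is thus also $P_{ij}U_i(t_j)$.
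\end{proof}

Let $N_j(t)$ count the calls of $j$, so that $D_j=N_j\wedge1$. These occur at rate $P_{ij}/x_i$ while $i$ is served, and at rate $qx_j$ while the stack is empty. Hence the vector of compensators is
\begin{equation}\label{eq:A}
A(t)=PL(t)+qI(t)x=qtx+RL(t).
\end{equation}
In particular, $\ip x{A(t)}=\rho t$ exactly, and
\begin{equation}\label{eq:Y}
Y(t)=\frac{\rho-1}\eps\,t+\frac{\ip x{N(t)-A(t)}}\eps-\frac{\ip x{N(t)-D(t)}}\eps .
\end{equation}

\subsection{Ancestral lines}
We first need a version of Kolmogorov's survival estimate. Let $g_k(i)$ be the probability that there are distinct vertices $i=j_0,j_1,\dots,j_k$ with $\Pi_{j_{l-1}j_l}\neq\emptyset$ for $1\leq l\leq k$.

\begin{lem}\label{lem:arm}
For each $\delta>0$, $\|g_{\lfloor\delta/\eps\rfloor}\|_2=O(\eps^{-1/2})$.
\end{lem}

\begin{proof}
The existence of such a path of length $k+1$ with first step $j$ is an increasing event. Its probability is at most $(1-e^{-P_{ij}})g_k(j)\leq1-e^{-P_{ij}g_k(j)}$. By (T4), $g_{k+1}\leq1-\exp(-Pg_k)$ coordinatewise. We will use the bound $1-e^{-u}\leq u-u(u\wedge1)/3$ for $u\geq0$.

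In case (I), put $s_k=\ip x{g_k}$ and $\Theta=1/(qx_{\max})$. Then $Pg_k=qs_kx$, so $\|g_{k+1}\|_2\leq\rho s_k/\sqrt\eps$. Since $(qx_is_k)\wedge1\geq qx_i(s_k\wedge\Theta)$,
\[
s_{k+1}\leq\rho s_k-\tfrac13q^2\sigma_3\,s_k(s_k\wedge\Theta).
\]
In case (II), put $s_k=\sqrt\eps\|g_k\|_2$ and $\Theta=\sqrt{n\eps}/\rho\asymp1/\eps$. The function $u\mapsto(1-e^{-\sqrt u})^2$ is increasing and concave. Jensen's inequality for the uniform law on $[n]$, together with $\|P\|=\rho$, gives
\[
s_{k+1}\leq\rho\Theta(1-e^{-s_k/\Theta})\leq\rho s_k-\tfrac{\rho}{3\Theta}\,s_k(s_k\wedge\Theta).
\]

In both cases $s_k$ is nonincreasing, $s_0\leq n$ and $\Theta/\log n\to\infty$. As $\rho=1+O(\eps)$, there are constants $c,C>0$ such that
\[
s_{k+1}\leq s_k\big(1-c\eps(s_k\wedge\Theta)\big)\qquad\text{whenever }s_k\geq C.
\]
Thus $s_k\leq\Theta$ after $\lceil\log n/(c\eps\Theta)\rceil=o(1/\eps)$ steps. From then on, $1/s_k$ increases by at least $c\eps$ per step until $s_k<C$. Hence $s_k\leq\max\{C,2/(c\delta)\}$ for $k\geq\lfloor\delta/\eps\rfloor-1$.
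\end{proof}

Let $\cF_K$ be the set of vertices of height at most $K/\eps$ whose root enters while $I\leq K\eps$. Call a line $(v_0,u_0,\dots,v_k)$, and its last vertex, \emph{$\delta$-good} if
\[
\max_{l\leq k}\Big|\frac2\eps\sum_{l'<l}u_{l'}x_{v_{l'}}-\eps l\Big|\leq\delta\qquad\text{and}\qquad\sum_{l\leq k}b_{v_l}\leq\delta .
\]
Otherwise call it \emph{$\delta$-bad}. The first requirement says that $|2z-\eps h|\leq\delta$ along the line.

\begin{lem}\label{lem:lines}
Fix $K,\delta>0$.
\begin{enumerate}[\upshape (a)]
\item The sum of $x_v$ over all $\delta$-bad $v\in\cF_K$ is $o_P(1)$.
\item With high probability, $\eps h(v)\leq2z(v)+3\delta$ for all $v\in\cF_K$.
\end{enumerate}
\end{lem}

\begin{proof}
On the support of $x$, the matrix $Q_{ij}=P_{ij}x_j/(\rho x_i)$ is stochastic and reversible with respect to $\pi_i=x_i^2/\eps$. Let $(\xi_l)$ be the stationary chain, and let $(\eta_l)$ be independent uniform variables on $[0,1]$, independent of the chain.

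If $v_0,\dots,v_k$ is the path from a root to a vertex of $\cF_K$, then $\Pi_{0v_0}$ has a point in $[0,K\eps]$, and $1-u_l\in\Pi_{v_lv_{l+1}}$ for $l<k$. These processes are distinct, hence independent. The expected number of such tuples of points, multiplied by $x_{v_k}$, is
\[
K\eps qx_{v_0}\Big(\prod_{l<k}P_{v_lv_{l+1}}\Big)x_{v_k}=K\eps\rho^{k+1}\pi_{v_0}\prod_{l<k}Q_{v_lv_{l+1}} .
\]
The intensities are uniform, so for every nonnegative function $\phi$ on lines,
\begin{equation}\label{eq:spine}
\E\sum_{v\in\cF_K,\ h(v)=k}x_v\,\phi(\text{line of }v)\leq K\eps\rho^{k+1}\,\E\phi(\xi_0,\eta_0,\dots,\xi_k).
\end{equation}

Let $\omega_n$ be the probability that $(\xi_0,\eta_0,\dots,\xi_{\lfloor K/\eps\rfloor})$ is $\delta$-bad. It bounds the same probability for shorter lines. We claim that $\omega_n\to0$. For $f=x/\eps$ we have $\pi(f)=\sigma_3/\eps^2\sim\eps$ and $\pi(f^2)\leq\pi(f)x_{\max}/\eps=o(\eps)$. Each eigenvalue $\mu$ of $Q$ on centered functions lies in $[-1,\theta/\rho]$, so the partial sums of $\sum_l\mu^l$ are uniformly bounded. Expanding in eigenfunctions, we get, for $k\leq K/\eps$,
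\[
\var\Big(\sum_{l<k}2\eta_lf(\xi_l)\Big)=\frac k3\pi(f^2)+\var\Big(\sum_{l<k}f(\xi_l)\Big)=O\big(k\pi(f^2)\big)=o(1).
\]
Thus $\sum_{l<k}2\eta_lf(\xi_l)=\eps k+o_P(1)$. By monotonicity in $k$, this holds simultaneously for all $k\leq K/\eps$. Also, by H\"older's inequality and \eqref{eq:b},
\[
\E\sum_{l\leq K/\eps}b_{\xi_l}\leq(K/\eps+1)\,\eps^{-1}\|x\|_3^2\|b\|_3\to0 .
\]
This proves the claim. Summing \eqref{eq:spine} over $k\leq K/\eps$ gives (a).

For (b), put $p=\lfloor\delta/\eps\rfloor$. If $v_k$ has a descendant $p$ generations later, then a path as in the definition of $g_p(v_k)$ exists and avoids $v_0,\dots,v_{k-1}$. The existence of such a path is independent of the processes counted above. So the expected number of $\delta$-bad vertices of $\cF_K$ at height $k$ having such a descendant is at most
\[
K\eps\rho^{k+1}\,\E\Big[\mathbf 1_{\{\text{bad}\}}\frac{g_p(\xi_k)}{x_{\xi_k}}\Big]\leq K\rho^{k+1}\sqrt{\omega_n\eps}\,\|g_p\|_2\to0,
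\]
by Cauchy--Schwarz and Lemma~\ref{lem:arm}. Only boundedly many multiples of $p$ are at most $K/\eps$, so whp no such vertex exists at any of these heights. On this event, every $v\in\cF_K$ with $h(v)\geq p$ has a $\delta$-good ancestor $v'$ with $h(v)-h(v')<2p$. Hence $\eps h(v)\leq2z(v')+3\delta\leq2z(v)+3\delta$. For $h(v)<p$ the bound is trivial.
\end{proof}

\subsection{The compensators are almost of rank one}

\begin{lem}\label{lem:clock}
Fix $T>0$.
\begin{enumerate}[\upshape (a)]
\item With high probability, $|A_i(t)-qtx_i|\leq b_i$ for all $i\in[n]$ and $t\leq T$.
\item $\lim_{K\to\infty}\liminf_n\pr(\text{all vertices entering by time $T$ lie in }\cF_K)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $|f|_w=\inf\{c\geq0:|f_i|\leq cw_i\text{ for all }i\}$, and let
\[
S=T\wedge\inf\{t:|RL(t)|_w\geq n^{1/4}\}.
\]
By \eqref{eq:A}, $A(S)\leq a:=qTx+b$ coordinatewise, and $\|a\|_3=O(1)$. By (T1), for $1\leq r\leq2$,
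\begin{equation}\label{eq:repeat}
\E\big[(N_j(S)-D_j(S))^r\big]\leq\E\big[\cN_j(a_j)(\cN_j(a_j)-1)\big]=a_j^2 .
\end{equation}
Consider the last two fractions in \eqref{eq:Y} up to time $S$. The first is a martingale with variance at most $\eps^{-2}\sum_jx_j^2a_j$. The second is nondecreasing, with mean at most $\eps^{-1}\sum_jx_ja_j^2$. Both bounds are $O(1)$ by H\"older's inequality. Doob's inequality gives $\sup_{[0,S]}|Y|=O_P(1)$.

Suppose that $K\geq10$ and $\sup_{[0,S]}|Y|\leq K/5$. By \eqref{eq:reflect}, $I\leq K\eps$ and $Z\leq2K/5$ on $[0,S]$. On the event in Lemma~\ref{lem:lines}(b) with $\delta=1/3$, every $v\in\cF_K$ entering by time $S$ has $\eps h(v)\leq4K/5+1\leq K-1$. So height $\lfloor K/\eps\rfloor$ is not reached by time $S$. This proves (b) with $S$ in place of $T$.

It remains to show that $S=T$ whp. This is trivial in case (I), so assume (II). By \eqref{eq:A},
\[
L=qtx+RL+(N-A)-(N-D)-U .
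\]
Apply $R$ at time $S$. Since $Rx=0$, we obtain
\[
(\Id-R)RL=f,\qquad\text{where }f:=R(N-A)-R(N-D)-RU .
\]
H\"older's inequality gives $|Ry|_w\leq\|y\|_{3/2}$ for every vector $y$. Since $RL=f+R(\Id-R)^{-1}f$, it follows from \eqref{eq:norms} and \eqref{eq:b} that
\[
|RL|_w\leq|f|_w+\frac{n^{1/6}\|f\|_2}{1-\theta}\leq\Big(1+\frac{n^{1/3}\|w\|_3}{1-\theta}\Big)|f|_w=O(|f|_w).
\]
We bound the three terms of $f$.
\begin{itemize}
\item For $w_i>0$, the vectors $\pm R_{i\cdot}/w_i$ have $\ell^3$ norm one. Apply (T2) and the maximal inequality to each of them. With probability at least $1-2/n$, we get $|R(N-A)|_w\leq2\log n+\|a\|_3$.
\item By \eqref{eq:repeat} and \eqref{eq:norms}, $\E\|N-D\|_{3/2}^{3/2}\leq\|a\|_2^2=O(n^{1/3})$.
\item The quantity $\|U\|_{3/2}^{3/2}$ is at most the size of the stack. We showed above that this is $O_P(1/\eps)=O_P(n^{1/3})$.
\end{itemize}
Therefore $|RL(S)|_w=O_P(n^{2/9})$. On $\{S<T\}$ this quantity equals $n^{1/4}$, because $L$ is continuous. Hence $S=T$ whp.
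\end{proof}

\subsection{Convergence of the load and the height}
Let $F(t)=\ip m{D(t)}$ be the mass that has entered by time $t$.

\begin{lem}\label{lem:walk}
We have $(Y,Z)\weakc(B_\lambda,\tB)$. Further, $F(t)\probc t$ and $\eps^{-2}\sum_jx_j^2D_j(t)\probc t$. All these limits are uniform on compact time intervals.
\end{lem}

\begin{proof}
Fix $t$ and put $a_j^\pm=(qtx_j\pm b_j)\vee0$, so that $\max_ja_j^+\to0$. By Lemma~\ref{lem:clock}(a) and (T1), whp
\[
\cN_j(a_j^-)\leq N_j(t)\leq\cN_j(a_j^+)\qquad\text{for all }j .
\]
As $u\to0$, the first two moments of $\cN_j(u)\wedge1$ are both asymptotic to $u$. Those of $(\cN_j(u)-1)^+$ are both asymptotic to $u^2/2$.

Let $c$ be either $m$ or $(x_j^2/\eps^2)_j$. Then $\max_jc_j\to0$ and $q\ip cx\to1$. By H\"older's inequality and \eqref{eq:b},
\[
\ip c{a^\pm}\to t\qquad\text{and}\qquad\sum_j\frac{x_j}\eps\,\frac{(a_j^\pm)^2}2=\frac{q^2t^2\sigma_3}{2\eps}+O(\|b\|_3)\to\frac{t^2}2 .
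\]
Thus $\ip c{D(t)}$ and $\eps^{-1}\ip x{N(t)-D(t)}$ are whp bounded on both sides by sums of independent variables, with means tending to $t$ and $t^2/2$ respectively. The variances tend to zero because the coefficients $c_j$ and $x_j/\eps$ do so uniformly. The two quantities therefore converge in probability, and locally uniformly by monotonicity.

The martingale in \eqref{eq:Y} has jumps at most $x_{\max}/\eps$. Its predictable quadratic variation is $\eps^{-2}\sum_jx_j^2A_j(t)$, which tends to $t$ in probability by the same bounds. Now (T3), \eqref{eq:Y} and \eqref{eq:reflect} complete the proof.
\end{proof}

The idle time up to a fixed time is $O_P(\eps)$. Lemmas~\ref{lem:lines}(a) and~\ref{lem:clock}(b) thus show that, for any fixed $\delta>0$ and any fixed interval $J$ of positive length,
\begin{equation}\label{eq:dense}
\text{whp a $\delta$-good vertex is served at some time in }J .
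\end{equation}

\begin{lem}\label{lem:height}
For each $T>0$, $\sup_{[0,T]}|\cH-2Z|\probc0$.
\end{lem}

\begin{proof}
Lemmas~\ref{lem:lines}(b) and~\ref{lem:clock}(b), with \eqref{eq:zZ}, give $\cH\leq2Z+o_P(1)$ uniformly on $[0,T]$.

For the other direction, fix $\delta>0$. Apply \eqref{eq:dense} to the intervals of a finite grid. Then whp, for every $t\leq T$, there is $t'\in[t,t+\delta]$ such that $v(t')$ is $\delta$-good. Let $v'$ be the vertex of least height on the line of $v(t')$ that is served at some time $s\in[t,t']$. If $v'$ is not a root, its parent is not served during $[t,t']$, so $v'$ is already in the stack at time $t$. In either case,
\[
\cH(t)\geq\eps h(v')\geq2z(v')-\delta\geq2Z(s)-2x_{\max}/\eps-\delta .
\]
Since $|s-t|\leq\delta$ and $Z$ has a continuous limit, the claim follows on letting $n\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{The surplus edges}

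\begin{lem}\label{lem:marks}
For all $T,y_0>0$, $\Lambda_n([0,T]\times[0,y_0])-\int_0^T(y_0\wedge Z(t))\,dt\probc0$.
\end{lem}

\begin{proof}
Fix $\delta\in(0,1)$. We treat separately the rectangles well below the graph of $Z$ and the strip $\{(t,y):t\leq T,\ Z(t)-\delta\leq y\leq Z(t)\}$.

\emph{Rectangles.} Fix $J=[s,s']\subseteq[0,T]$, and suppose that $0<y\leq\inf_JZ-\delta/2$. The slots meeting $(0,y)$ do not change during $J$. Let $\ell_i\leq x_i/\eps$ be the length of the part of the slot of $i$ inside $(0,y)$, so that $\sum_i\ell_i=y$. During $J$, the compensator $A_i$ grows at rate $P_{iv(t)}/x_{v(t)}$. Hence
\[
\Lambda_n(J\times[0,y])=\sum_{i:\,\ell_i>0}\frac{\eps\ell_i}{x_i}\big(A_i(s')-A_i(s)\big).
\]
By Lemma~\ref{lem:clock}(a), whp this differs from $\rho y|J|$ by at most $2\sum_{i:\,\ell_i>0}b_i$. Each such $i$ is an ancestor of every vertex served in $J$. So by \eqref{eq:dense}, applied with an arbitrarily small parameter, the difference is $o_P(1)$ uniformly in $y$.

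\emph{The strip.} Suppose $(t,y)$ lies in the strip, with $j=v(t)$ and $y$ in the slot of $i$. When $i$ entered, the load exceeded $y$. By Lemma~\ref{lem:height}, whp all such pairs satisfy $h(j)-h(i)\leq3\delta/\eps$. On the further event in Lemma~\ref{lem:clock}(b), the $\Lambda_n$-mass of the strip is then at most $\sum P_{ij}$, where the sum is over $j\in\cF_K$ and its strict ancestors $i$ within $3\delta/\eps$ generations.

Count tuples of Poisson points as in \eqref{eq:spine}, with $k=h(i)$ and $l=h(j)-h(i)$. The expectation of this sum is at most
\[
\sum_{k\leq K/\eps}\ \sum_{1\leq l\leq3\delta/\eps}K\rho^{k+1}\sum_ix_i(P^{l+1})_{ii}\leq C_K\frac\delta{\eps^2}\sum_{i,j}x_iP_{ij}^2,
\]
because $(P^{l+1})_{ii}\leq\rho^{l-1}\sum_jP_{ij}^2$. In case (I), $\sum_{i,j}x_iP_{ij}^2=q^2\sigma_3\eps$. In case (II), it is at most $(n\sigma_3)^{1/3}(\sum_{i,j}P_{ij}^3)^{2/3}$. Both are $O(\eps^2)$, so the expectation is at most $C_K'\delta$, with $C'_K$ independent of $n$ and $\delta$.

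Now divide $[0,T]$ into $r$ equal intervals $J$, and use the rectangles of heights $y_0\wedge(\inf_JZ-\delta/2)^+$. If $Z$ oscillates by at most $\delta/2$ on each $J$, the rest of the region under $y_0\wedge Z$ lies in the strip, whose area is at most $\delta T$. Let $n\to\infty$, $r\to\infty$, $\delta\to0$ and $K\to\infty$, in this order.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:matrix}}\label{sec:finish}
By Lemmas~\ref{lem:walk}--\ref{lem:marks}, $(Y,Z,\cH,F)$ converges in law to $(B_\lambda,\tB,2\tB,\mathrm{id})$. Jointly with this, $\Lambda_n$ converges vaguely on $[0,\infty)^2$ to Lebesgue measure under $\tB$. The law of a Poisson process is continuous in its intensity, so $\cP_n$ converges jointly to $\cP$. Use Skorokhod's representation to make these limits almost sure.

\medskip
\noindent\textit{Step 1: Busy periods.}
Let $(t_-,t_+)$ be an excursion interval of $\tB$. For large $n$, $Z$ is positive on any given compact subinterval. The running minimum of $B_\lambda$ is nonconstant in every neighborhood of $t_-$ and of $t_+$. By \eqref{eq:reflect}, each such neighborhood contains an idle time for large $n$. So there are busy periods $[t_-^n,t_+^n)$ with $t_\pm^n\to t_\pm$.

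Conversely, busy periods that start before a fixed time have bounded endpoints, since $B_\lambda(t)\to-\infty$. The running minimum of $B_\lambda$ is constant on any limit of such periods. Therefore every nondegenerate limit is of the kind just described. The mass of a component is the increment of $F$ over its busy period, and so converges to the limiting length.

\medskip
\noindent\textit{Step 2: One component.}
Let $\cC$ be the component explored during $[t_-^n,t_+^n)$. Let $(t_k,y_k)$, $1\leq k\leq p$, be the points of $\cP$ above $(t_-,t_+)$. For large $n$, exactly $p$ points $(t_k^n,y_k^n)$ of $\cP_n$ lie above the busy period, and they converge to these. Almost surely the $y_k$ are distinct, satisfy $0<y_k<\tB(t_k)$, and are not local minimum values of $\tB$. It follows that $r_Z(t_k^n,y_k^n)\to r_{\tB}(t_k,y_k)$. The rescaled heights of the ends of the $k$-th added edge tend to $2\tB(t_k)$ and $2y_k$. So for large $n$ these edges are distinct and are not tree edges, and $\spls(\cC)=p$.

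The rescaled graph distance between $v(s)$ and $v(t)$ is a minimum over ordered, oriented lists of distinct added edges. Each list contributes $\eps$ per edge, plus at most $p+1$ values of $d_\cH$. The limiting pseudometric is the same finite minimum, with $d_{2\tB}$ and no cost for the edges. Identify the two time intervals by the increasing affine map. The discrete pseudometrics then converge uniformly to the limiting one, which is continuous.

The measure on $\cC$ is the image of $dF$ under $v(\cdot)$, and $dF$ converges weakly to Lebesgue measure on $[t_-,t_+]$. By \eqref{eq:ghp} and the sentence following it, $\scl(\eps,1)\cC$ converges to the space built from this excursion in Section~\ref{sec:limit}.

\medskip
\noindent\textit{Step 3: No large component starts late.}
Fix $k$ and $T$. Almost surely $T$ is not an endpoint of an excursion. By Steps~1 and~2, the $k$ heaviest components started by time $T$ converge, with their surpluses, to the spaces built from the $k$ longest excursions started by time $T$. With probability tending to one as $T\to\infty$, these are the $k$ longest excursions overall. Since $\gamma_k>0$, it suffices to prove that for each $\delta>0$,
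\begin{equation}\label{eq:late}
\lim_{T\to\infty}\limsup_n\pr(\text{some component inside $V_T$ has mass at least }\delta)=0 .
\end{equation}

For a unit vector $f$ supported on $V_T$, the spectral theorem and Cauchy--Schwarz give
\[
\ip f{Pf}\leq\theta+(\rho-\theta)\frac{\ip fx^2}\eps\leq\rho-\frac{\rho-\theta}\eps\sum_jx_j^2D_j(T).
\]
As $P_T$ is nonnegative, its norm is its largest eigenvalue. So Lemma~\ref{lem:walk} yields
\[
1-\|P_T\|\geq\eps\big((1-\theta)T-\lambda-o_P(1)\big).
\]
By Lemma~\ref{lem:law} and a union bound over paths, on $\{\|P_T\|<1\}$,
\[
\E\Big[\sum_{\cC\subseteq V_T}m(\cC)^2\ \Big|\ V_T\Big]\leq\sum_{l\geq0}\ \sum_{i,j\in V_T}m_i(P_T^l)_{ij}m_j\leq\frac{\|m\|_2^2}{1-\|P_T\|}.
\]
Since $\|m\|_2^2=O(\eps)$, for large $T$ the right side is whp at most $C/T$, with $C$ independent of $T$. Markov's inequality proves \eqref{eq:late}.\qed

\subsection{Proof of Theorem~\ref{thm:blob}}
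Case (I) of Theorem~\ref{thm:matrix} applies to $\cG(x,q)$ with $m=x$. In particular, for fixed $i$, both $\eps\diam(\cC_i)$ and $\spls(\cC_i)$ are tight. Collapsing each blob to its vertex carries the measure of $\bar\cC_i$ to that of $\cC_i$. By \eqref{eq:ghp}, it suffices to show that this map from $(\bar\cC_i,\kappa\bar d)$ to $(\cC_i,\eps d)$ has distortion $o_P(1)$, where $d$ is the graph distance.

Put $\Delta=\kappa(1+\diam_{\max})$. Since $\kappa\leq\eps=O(x_{\max}/\eps)$, we have $\Delta\log n\to0$. Define the \emph{cost} of a self-avoiding path $j_0,\dots,j_{k+1}$ to be
\[
\kappa\sum_{l=1}^k\Big(1+d_{j_l}\big(X_{j_l,j_{l-1}},X_{j_l,j_{l+1}}\big)\Big).
\]
The junction points in this sum are independent. With $\pi_j=x_j^2/\eps$, the path is present with probability at most $qx_{j_0}x_{j_{k+1}}\rho^k\prod_{l=1}^k\pi_{j_l}$.

Let $\xi$ have law $\pi$ and, given $\xi$, let $X,X'$ be independent with law $\mu_\xi$. The variable $\kappa(1+d_\xi(X,X'))$ lies in $[0,\Delta]$ and has mean $\kappa(1+\tau/\eps)=\eps$. Let $S_k$ be a sum of $k$ independent copies of it. Fix $K,\delta>0$. For $k\leq K/\eps$, the expected number of paths with $k$ interior vertices whose cost differs from $\eps k$ by more than $\delta$ is at most
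\[
q\sigma_1^2\rho^k\,\pr(|S_k-\eps k|>\delta)\leq2n\rho^{k+1}\exp\Big(-\frac{\delta^2}{2\Delta(K+\delta)}\Big)=o(1/n).
\]
Here we used $\sigma_1^2\leq n\eps$ and (T5). Since $k<n$, whp no such path exists.

Assume this event, and that $\eps\diam(\cC_i)\leq K$. Let $j\neq j'$ be vertices of $\cC_i$. A geodesic between them has $d(j,j')-1$ interior vertices, and every other path between them has a subpath with that many. So the least cost $c(j,j')$ of a path between them is within $\delta+\eps$ of $\eps d(j,j')$.

For $y\in M_j$ and $y'\in M_{j'}$, we claim that
\[
c(j,j')-\Delta\spls(\cC_i)\leq\kappa\bar d(y,y')\leq c(j,j')+2\Delta .
\]
The upper bound follows by travelling along the cheapest path. For the lower bound, note that a shortest route uses no link twice. If it visits a blob twice, replace the portion between the visits by a move inside that blob. This adds at most $\diam_{\max}$ to the length. The removed portions contain edge-disjoint cycles of $\cC_i$, so we reach a self-avoiding path after at most $\spls(\cC_i)$ replacements. This proves the claim.

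Within a single blob, $\kappa\bar d\leq\Delta$. The distortion is therefore at most $\delta+\eps+(\spls(\cC_i)+2)\Delta$. As $K$ and $\delta$ are arbitrary, the proof is complete.\qed

\section{Proofs: Graphons}\label{sec:proofs-graphon}

\subsection{Proof of Lemma~\ref{lem:perron}}
The argument for (a) is taken from the proof of \cite[Lemma~4.4]{source}. If $W$ vanishes a.e.\ on $A\times A^c$, then Condition~\ref{ass:graphon} gives $\iint_{A\times A^c}W_n=O(n^{-1/3})$. The same integral is at least $n^{-\delta_0}(|A||A^c|-o(1))$. Hence $|A||A^c|=0$.

Part (b) is classical. The operator $T_W$ is compact and self-adjoint, and $|\int fT_Wf|\leq\int|f|\,T_W|f|$. So $1$ is its largest eigenvalue, and $T_Wf=f$ implies $T_W|f|=|f|$, hence $T_Wf^\pm=f^\pm$. If $A$ is the zero set of a nonnegative fixed function, then $W=0$ a.e.\ on $A\times A^c$. By irreducibility, each nonzero fixed function is a.e.\ positive or a.e.\ negative. No two such functions are orthogonal, so the eigenvalue is simple. Finally, $\psi(s)\leq\|W(s,\cdot)\|_{L^2}\leq\|W(s,\cdot)\|_{L^3}$, so $\psi\in L^3$.\qed

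\subsection{Proof of Theorem~\ref{thm:graphon}}
Condition~\ref{ass:graphon} gives $\max_{i,j}\beta_{ij}=O(n^{2/3})$. Replacing $\beta_{ij}$ by $-n\log(1-\beta_{ij}/n)$ changes $W_n$ by at most $W_n^2/n$. This function is at most $W_n$ and has $L^2$ norm $O(n^{-2/3})$, so Condition~\ref{ass:graphon} is preserved. It is therefore enough to treat $G_n=\cG(P)$ with $P_{ij}=\beta_{ij}/n$. We verify case (II) of Condition~\ref{ass:matrix}. The bound $\sum_{i,j}P_{ij}^3=O(1/n)$ is immediate.

Call a function a step function if it is constant on each interval $(\frac{i-1}n,\frac in)$. The operator $T_{W_n}$ acts on step functions as $P$, and vanishes on their orthogonal complement. Let $\rho$ be the largest eigenvalue of $P$, and let $\psi_n\geq0$ be a corresponding step eigenfunction with $\int\psi_n^2=1$. Put $E_n=T_{W_n}-T_W$, so that $\|E_n\|=O(n^{-1/3})$. By Lemma~\ref{lem:perron}(b) and the min-max principle, $\rho=1+O(n^{-1/3})$, and the other eigenvalues of $P$ are at most some constant $\theta\in[0,1)$.

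We have
\begin{equation}\label{eq:perturb}
(\Id-T_W)\psi_n=(1-\rho)\psi_n+E_n\psi_n .
\end{equation}
The operator $\Id-T_W$ has a bounded inverse on $\psi^\perp$, and $\int\psi\psi_n\geq0$. Hence $\|\psi_n-\psi\|_{L^2}=O(n^{-1/3})$. Integrating \eqref{eq:perturb} against $\psi$ gives
\begin{equation}\label{eq:rho}
n^{1/3}(\rho-1)=\frac{n^{1/3}\int\psi\,E_n\psi_n}{\int\psi\psi_n}\to\int\psi\,T_H\psi .
\end{equation}

Let $\bar\psi_n$ be the projection of $\psi$ onto the step functions. It converges to $\psi$ in $L^3$. Every step function satisfies $\|f\|_{L^3}\leq n^{1/6}\|f\|_{L^2}$, so
\[
\|\psi_n-\bar\psi_n\|_{L^3}\leq n^{1/6}\|\psi_n-\psi\|_{L^2}\to0 .
\]
Thus $\psi_n\to\psi$ in $L^3$. In particular $(\psi_n^3)$ is uniformly integrable, so $\max\psi_n=o(n^{1/3})$.

Put $c=\|\psi\|_{L^3}=\chi^{1/3}\int\psi$, and define
\[
x_i=cn^{-2/3}\psi_n\big(\tfrac{i-1/2}n\big),\qquad q=\rho/\sigma_2,\qquad m_i=\chi^{1/3}n^{-2/3}.
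\]
Then $\sigma_2=c^2n^{-1/3}=\chi^{2/3}/(\alpha n^{1/3})$, $\sigma_3\sim c^6/n=\sigma_2^3$ and $x_{\max}=o(\sigma_2)$. By \eqref{eq:rho},
\[
q-1/\sigma_2\to c^{-2}\int\psi\,T_H\psi=\zeta\chi^{-2/3}.
\]
The matrix $R=P-qxx^t$ annihilates $x$ and agrees with $P$ on $x^\perp$, so its eigenvalues are at most $\theta$. Finally, $\ip mx=\chi^{1/3}cn^{-1/3}\int\psi_n\sim\sigma_2$ and $\|m\|_2^2=\chi^{2/3}n^{-1/3}$. Theorem~\ref{thm:matrix} now gives the result.\qed

\subsection{Proof of Corollary~\ref{cor:conj}}
The graphon is bounded and a.e.\ positive. The function $W_n-(1+\lambda_0n^{-1/3})W$ is $O(1)$ on the $n$ diagonal squares and $O(1/n)$ elsewhere. Its $L^2$ norm is therefore $O(n^{-1/2})$, and Condition~\ref{ass:graphon} holds with $H=\lambda_0W$.\qed

\section{Discussion}\label{sec:disc}

In \cite{source}, the lower bounds on the weights allow a constant kernel to be removed from $W_n$ and then added back as a multiplicative coalescent. Our splitting $P=qxx^t+R$ is purely algebraic, so $R$ may have negative entries and no lower bound is required. The spectral gap is needed only at the top of the spectrum, so Theorem~\ref{thm:graphon} includes bipartite graphons. Irreducibility cannot simply be omitted: for two disjoint critical Erd\H{o}s--R\'enyi graphs, the limit consists of two independent families of components.

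The applications in \cite{source} to sampled weights, to averaged weights and to the random graph with immigrating vertices are obtained there by checking the hypotheses of the graphon theorem. We have not repeated those verifications.

The authors of \cite{source} ask whether the $L^3$ bound on the kernels can be replaced by an $L^3$ bound on their leading eigenfunctions. We do not settle this. Apart from giving $\psi\in L^3$ and allowing us to pass between the two edge probabilities, the bound on the kernels enters only through \eqref{eq:b} and the strip estimate in Lemma~\ref{lem:marks}.

\end{document}
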